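\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ft}{\mathsf{F}_2}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\RPo}{\mathsf{P}^1(\R)}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\red}{\mathsf{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hL}{\widehat{\Lambda}}

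\begin{document}

\title[Linearization and orbit closures for imaginary characters]
{Linearization, orbit closures and invariant measures for imaginary
characters of the two-generator free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isometric actions of the free group $\Ft$ on the hyperbolic plane in which
both generators reverse orientation are described by points of $\R^3$.
Automorphisms of $\Ft$ give a group $\Gamma$ of polynomial maps preserving
each cubic surface
\[ S_k:\quad z^2+xyz-x^2-y^2-2=k. \]
Goldman, McShane, Stantchev and Tan showed that the complement $K_k$ of the
open Fricke orbit is ergodic for $k\le2$ and nowhere dense for $k>2$.

We prove that for $k>2$ the action on a sheet of $S_k$ is globally conjugate
to the linear action of an extended Hecke group on $\R^2$. The conjugacy and
its inverse have modulus of continuity $t\log(1/t)$, and this is optimal.
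For every real $k$, we show that each orbit is either discrete or dense in
$K_k$, and that $S_k$ carries exactly one nonatomic ergodic invariant Radon
measure up to scale. We also characterize the discrete orbits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the dynamics of automorphisms of the free group
$\Ft=\langle X,Y\rangle$ on a space of isometric actions of $\Ft$ on the
hyperbolic plane. The actions in question are those in which $X$ and $Y$
reverse orientation. Such an action lifts to $\SL(2,\C)$, where $X,Y,XY$
have traces $ix,iy,z$ for some $(x,y,z)\in\R^3$. This point is called an
\emph{imaginary character}. The commutator of $X$ and $Y$ has trace
\[ \kappa(x,y,z):=z^2+xyz-x^2-y^2-2 . \]

The automorphisms which respect the orientation character, together with the
changes of lift, define a group $\Gamma$ of polynomial maps of $\R^3$. It is
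generated by
\begin{align*}
\II_1(x,y,z)&=(yz-x,\,y,\,z), & \II_2(x,y,z)&=(x,\,xz-y,\,z),\\
\II_3(x,y,z)&=(x,\,y,\,z'), & P(x,y,z)&=(y,\,x,\,z),
\end{align*}
where $z':=-xy-z$, and by the four-group $\Sigma$ of \emph{sign-changes},
whose nontrivial elements negate two coordinates. It preserves each level
surface $S_k:=\kappa^{-1}(k)$ and the area $|dx\,dy|/|2z+xy|$ on it.

\subsection{Fricke orbits and earlier work}

Define the \emph{open Fricke orbit} and its complement by
\[
\Omega_k:=\begin{cases}
\Gamma\cdot\{p\in S_k \mid |z|<\sqrt{k+2}\} & \text{if } k>2,\\
\Gamma\cdot\{p\in S_k \mid z<-2,\ z'<-2\} & \text{if } k\le 2,
\end{cases}
\qquad K_k:=S_k\setminus\Omega_k .
\]
For $k>2$, points of $\Omega_k$ come from hyperbolic Klein bottles with one
funnel, cusp or cone point. For $k\le2$ they come from projective planes with
two funnels, and they exist only when $k<-14$. Continuing work of
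Goldman and Stantchev \cite{GS}, and Goldman's treatment of the
orientation-preserving case \cite{Go}, Goldman, McShane, Stantchev and Tan
proved the following.

\begin{thm*}[\cite{GMST}]
The action of $\Gamma$ on $\Omega_k$ is proper. For $k\le2$, its action on
$K_k$ is ergodic with respect to area. For $k>2$, the set $K_k$ has empty
interior.
\end{thm*}

For $k>2$ they conjectured that $K_k$ has zero area. They also observed that
the derivatives of the generators at $(0,0,\sqrt{k+2})$ generate a Fuchsian
group, whose limit set reflects the combinatorics of $K_k$. This observation
is our starting point.

Their theorem does not describe individual orbits in $K_k$, and for $k>2$ it
says nothing about the dynamics on $K_k$. On \emph{compact} real components of
cubic surfaces of this kind, orbit closures were determined by Previte--Xia
\cite{PX} and Cantat--Loray \cite{CL}. Cantat, Dupont and Martin-Baillon
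\cite{CDM} classified the stationary, and hence the invariant,
\emph{probability} measures on the complex surfaces. The orbits studied here
are unbounded, apart from the dihedral ones, and the measures are infinite.

\subsection{The main theorems}

For $k\ge2$, put $\lambda:=\sqrt{k+2}$. Then $S_k$ has two sheets. The sheet
$S_k^+$ on which $z>0$ has global coordinates $(x,y)$, and its stabilizer
$\Gamma^+$ fixes the point $(0,0,\lambda)$. Let $\Lin(\gamma)\in\GL(2,\R)$ be
the derivative of $\gamma\in\Gamma^+$ at that point. The group
$G:=\Lin(\Gamma^+)$ contains with index two the Hecke group
\[
G_1:=\left\langle \begin{bmatrix}1&\lambda\\0&1\end{bmatrix},\
\begin{bmatrix}0&-1\\1&0\end{bmatrix}\right\rangle .
\]
Let $\Lambda\subset\RPo$ be its limit set, and let $\hL\subset\R^2$ be the
union of the lines belonging to $\Lambda$.

\begin{thmA}
Suppose $k>2$. There is a homeomorphism $H\colon S_k^+\to\R^2$ such that
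\begin{equation}\label{eq:conj}
H\circ\gamma=\Lin(\gamma)\circ H\qquad\text{for all }\gamma\in\Gamma^+ .
\end{equation}
It has the following properties.
\begin{itemize}
\item $H$ maps $K_k\cap S_k^+$ onto $\hL$.
\item On every compact set, $H$ and $H^{-1}$ have modulus of continuity
$O(t\log(1/t))$.
\item No homeomorphism satisfying \eqref{eq:conj}, and no inverse of one, has
modulus of continuity $o(t\log(1/t))$ on every compact set.
\end{itemize}
\end{thmA}

Call a subset of $\R^3$ or $\R^2$ \emph{discrete} if it meets every compact
set in a finite set. Let $O_k\subset S_k$ be the union of the orbits which
are not discrete.

\begin{thmB}
Let $k$ be any real number.
\begin{itemize}
\item Every orbit in $O_k$ has closure $K_k$.
\item Up to scale, exactly one nonzero $\Gamma$-invariant Radon measure $m_k$
on $S_k$ is concentrated on $O_k$.
\item For $k\le2$, the measure $m_k$ is the area on $K_k$. For $k>2$, its
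restriction to $S_k^+$ corresponds under $H$ to the Burger--Roblin measure of
$G_1$, and $K_k$ has zero area.
\end{itemize}
Consequently the ergodic $\Gamma$-invariant Radon measures on $\R^3$ are the
multiples of the $m_k$ and of the counting measures on discrete orbits.
\end{thmB}

The last assertion follows from the others. Uniqueness makes $m_k$ ergodic.
An ergodic measure lives on a single $S_k$, and almost every orbit is dense
in its support. If it gives no mass to $O_k$, its support is therefore one
discrete orbit.

It remains to say which orbits are discrete. For $k<2$ put
\[
T_k:=\big\{\pm2\cos(\pi j/n)\ \big|\ j,n\in\Z,\ \ 1\le j<23\max(1,2-k),\ \
n\ge 2j\big\}.
\]
This subset of $(-2,2)$ accumulates only at $\pm2$. Points with $x=y=0$ are
called \emph{dihedral}; their orbits are finite.

\begin{thmC}
A nondihedral orbit in $S_k$ is discrete if and only if:
\begin{itemize}
\item for $k>2$, it lies in $\Omega_k$ or meets the plane $x=0$;
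\item for $k=2$, it meets one of the planes $x=0$ and $z=2$;
\item for $k<2$, every value in $(-2,2)$ taken by $z$ on the orbit lies in
$T_k$.
\end{itemize}
In particular $O_k$ is open for $k<2$. On the imaginary Markoff surface
$S_{-2}$ every orbit is dense, except for the discrete orbits of the points
\[
(0,t,t),\qquad t\in\{2\cos(\pi/n)\mid n\ge2\}\cup[2,\infty).
\]
\end{thmC}

Section~\ref{sec:discrete} also gives an explicit description of the discrete
orbits for every transcendental $k<2$. For the remaining, countably many,
levels we have the criterion of Theorem~C, but in general no list.

The proof of Theorem~A uses coordinates in which every generator but one is
linear. The conjugacy is then obtained as a limit along a nonlinear version of
Rosen's continued fraction algorithm \cite{Ros}. The modulus $t\log(1/t)$ is
familiar from the invariant foliations of Anosov flows \cite{HK}. For $k\ge2$,
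Theorems~B and~C follow from the linearization and known theorems on
horocycle flows.

For $k<2$ we use a variant of the trace reduction of
\cite{Bo,GS,TWZ,GMST}. We combine it with the rotation of ellipses by Dehn
twists, a method due to Goldman which was applied to orbit closures and
invariant measures on compact components in \cite{PX,CL,CDM}. The set $T_k$
comes from the bound of Beukers and Smyth \cite{BS} for torsion points on
plane curves.

\section*{Notation and terminology}

We write $|v|$ for the Euclidean norm, $\|M\|$ for the operator norm, and $df$
for the derivative of a map $f$. The notation $f\asymp g$ means that $f/g$
lies between two positive constants. A Radon measure is a Borel measure which
is finite on compact sets. A number $2\cos\theta\in(-2,2)$ is called
\emph{torsion} if $\theta\in\pi\Q$.

\section{The level surfaces and their symmetries}

Put $c:=2-k$ and $Q_z(x,y):=x^2-zxy+y^2$. Each of the following equations is
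equivalent to $\kappa(x,y,z)=k$:
\begin{align}
Q_z(x,y)&=z^2-4+c, \label{eq:Q}\\
x^2+y^2&=c-4-zz', \label{eq:zz}\\
(x\pm y)^2&=c-(2\pm z)(2\pm z'). \label{eq:pm}
\end{align}
In \eqref{eq:pm} the same sign is taken throughout.

The sign-changes commute with each $\II_j$ and are normalized by $P$. The
subgroup
\[ \Gamma_0:=\langle P,\Sigma\rangle\times\langle\II_3\rangle \]
has order $16$. Two points of $S_k$ lie in the same $\Gamma_0$-orbit exactly
when they have the same unordered pair $\{|x|,|y|\}$. Since
$\II_2=P\,\II_1P$, the group $\Gamma$ is generated by $\Gamma_0$ and $\II_1$.

The Dehn twist
\[ \tau:=P\,\II_1\colon\ (x,y,z)\longmapsto(y,\,yz-x,\,z) \]
acts on the plane $z=t$ as a linear map of determinant $1$ and trace $t$. The
subgroup
\[
\Gamma_1:=\langle\II_1,P,\Sigma\rangle=\langle P,\Sigma\rangle\cdot\langle\tau\rangle
\]
preserves $|z|$. If $z$ is torsion at a point, then the $\Gamma_1$-orbit of
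that point is finite.

\section{Linearization when $k>2$}

In this section we construct $H$ and bound the moduli of continuity of $H$
and $H^{-1}$. In estimates at a point $p$, the letters $C>0$ and
$\vartheta\in(0,1)$ denote constants depending only on $k$ and on an upper
bound for $|p|$. The same convention applies to implied constants.

\subsection{Twist coordinates}\label{sec:coords}

Here we allow $k\ge2$. By \eqref{eq:zz} we have $zz'<0$, so $S_k$ consists of
two graphs over the $xy$-plane. They are exchanged by a sign-change, which
commutes with $\II_1$. Hence $\Gamma^+$ is generated by $\II_1$ and
$\Gamma_0\cap\Gamma^+$, that is, by $\II_1$, $P$ and the two reflections
$(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(x,-y)$. Orbits and invariant measures
of $\Gamma$ on $S_k$ correspond to those of $\Gamma^+$ on $S_k^+$.

For $(a,b)\in\R^2$, put $u:=2a/\lambda$ and
\begin{gather*}
N(b):=\sqrt{4+(\lambda^2-4)/\cosh^2b},\\
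x=N(b)\sinh u,\qquad y=2\sinh b,\qquad z=N(b)\cosh(u-b).
\end{gather*}
Then $z+e^bx=e^uN(b)\cosh b$ and $z-e^{-b}x=e^{-u}N(b)\cosh b$. Multiplying
gives $z^2+xyz-x^2=\lambda^2+y^2$, so the point lies on $S_k^+$. The map
$(a,b)\mapsto(x,y)$ is an odd real-analytic diffeomorphism of $\R^2$ with
derivative $2\Id$ at the origin. We use $(a,b)$ to identify $S_k^+$ with
$\R^2$; this does not change the matrices $\Lin(\gamma)$.

Since $yz-x=N(b)\sinh(2b-u)$, we have
\[ \II_1(a,b)=(\lambda b-a,\,b). \]
The two reflections become $(a,b)\mapsto(-a,b)$ and $(a,b)\mapsto(a,-b)$.
These three involutions generate the group $\Delta$ of \emph{linear} maps
$\pm A_{\epsilon,n}$, where
\[
A_{\epsilon,n}(a,b):=(\epsilon a+n\lambda b,\,b),\qquad \epsilon=\pm1,\ n\in\Z .
\]
The remaining generator $P$ is an odd analytic involution whose linear part
is $P_0(a,b):=(b,a)$. Thus
\begin{equation}\label{eq:PP}
d(P_0P)(p)=\Id+O(|p|^2).
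\end{equation}

Consider the sector
\[ W:=\{0\le a\le\lambda b/2\}=\{0\le x\le yz/2\}. \]
Every point with $b\ne0$ is $\Delta$-equivalent to exactly one point of
$W\setminus\{0\}$. The stabilizer of the latter point is trivial unless it
lies on one of the two boundary rays. In that case the stabilizer is generated
by a reflection fixing the ray.

\subsection{Approximate conjugacies}

From now on $k>2$. For $n\ge1$, put $B_{\epsilon,n}:=P_0A_{\epsilon,n}$. If
$(a,b)\in W$, then $\epsilon a+n\lambda b\ge\lambda b/2\ge b$. So
$B_{\epsilon,n}$ maps $W$ into $W$ and does not decrease the second coordinate
there.

\begin{lem}\label{lem:cone}
There is a constant $C$, depending only on $k$, such that
\[ \|M\|\,|v|\le C\,|Mv| \]
whenever $v\in W$ and $M=AM'$, where $A\in\Delta$ and $M'$ is a possibly empty
product of matrices $B_{\epsilon,n}$ with $n\ge1$.
\end{lem}

\begin{proof}
For $M=\pm A_{\epsilon,n}$ and $v=(a,b)$, the estimate follows from
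$|Mv|\ge\max\big(b,(|n|-\frac12)\lambda b\big)$. Since $M'W\subset W$, it
remains to treat $M=M'$.

Let $\mu>\lambda/2$ satisfy $\mu+\mu^{-1}=\lambda$. If $|a|\le\mu b$ and
$n\ge1$, then $\epsilon a+n\lambda b\ge b/\mu$. Hence $M'$ maps the cone
$\{|a|\le\mu b\}$ into itself, and has nonnegative entries in the basis
$(\pm\mu,1)$. Both coordinates of $v\in W$ in this basis are at least $|v|/C$.
The estimate follows.
\end{proof}

The function $N$ is decreasing on $[0,\infty)$ and exceeds $2$. In the first
quadrant, the fixed curve $x=y$ of $P$ is therefore a graph $a=\alpha(b)$ with
$0<\alpha(b)<\lambda b/2$ for $b>0$. The function $\alpha$ is odd and
analytic, and $\alpha(b)=b+O(b^3)$. This curve cuts $W$ into
\[
W':=W\cap\{a\le\alpha(b)\},\qquad D:=W\cap\{a\ge\alpha(b)\}.
\]
The linear counterpart of $D$ is $D_0:=W\cap\{a\ge b\}$.

Let $h_0\colon W\to W$ preserve $b$ and map the intervals $[0,\alpha(b)]$ and
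$[\alpha(b),\lambda b/2]$ onto $[0,b]$ and $[b,\lambda b/2]$ by increasing
affine maps. The two slopes are positive even analytic functions of $b$, equal
to $1$ at $b=0$. So $h_0$ is admissible in the following sense.

\begin{definition}
A homeomorphism $h\colon W\to W$ is \emph{admissible} if it preserves each
boundary ray, $h=h_0$ on $D$, both $h$ and $h^{-1}$ are Lipschitz on bounded
sets, and $dh(p)=\Id+O(|p|^2)$ almost everywhere.
\end{definition}

An admissible $h$ satisfies $h(p)=p+O(|p|^3)$, and $h^{-1}$ satisfies the same
two estimates as $h$. Let $\tilde h\colon\R^2\to\R^2$ be the bijection which
extends $h$, commutes with $\Delta$, and is the identity on the line $b=0$.
Define
\[
\cR h:=\begin{cases} h_0&\text{on }D,\\
P_0\circ\tilde h\circ P&\text{on }W'.\end{cases}
\]

\begin{lem}
If $h$ is admissible, then $\tilde h$ and $\tilde h^{-1}$ are Lipschitz on
bounded sets, $\tilde h(p)=p+O(|p|^3)$, and $\cR h$ is admissible.
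\end{lem}

\begin{proof}
Let $p=(a,b)=Aq$, with $A\in\Delta$ and $q\in W\setminus\{0\}$. Then
$|q|\asymp|b|$, and Lemma~\ref{lem:cone} gives
$\|A^{-1}\|=\|A\|\le C|p|/|b|$. Hence
\[
|\tilde h(p)-p|\le C|p|\,b^2,\qquad \|d\tilde h(p)-\Id\|\le C|p|^2,
\]
the latter almost everywhere. The first estimate gives continuity along $b=0$,
and the second then gives the Lipschitz property. The same argument applies to
$h^{-1}$.

The set $P(W')$ is the union of $D$ and the sector $\{a\ge\lambda b/2\ge0\}$.
The map $\tilde h$ sends $D$ onto $D_0$ and preserves this sector. So
$P_0\tilde hP$ maps $W'$ homeomorphically onto $\{0\le a\le b\}$. It preserves
the ray $a=0$, and it agrees with $h_0$ on the curve $a=\alpha(b)$. Thus
$\cR h$ is a homeomorphism of $W$, and the required estimates follow from
those for $\tilde h$ and from \eqref{eq:PP}.
\end{proof}

Put $h_m:=\cR^mh_0$ and $H_m:=\tilde h_m$.

\subsection{A continued fraction algorithm}

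Let
\[ V:=P\big(\{a>\lambda b/2>0\}\big)\subset W'. \]
If $q\in W\setminus V$, then $q\in D$, or $P(q)\in D$, or $P(q)$ lies on the
line $b=0$. In each case
\begin{equation}\label{eq:stop}
h_m(q)=h_1(q)\qquad\text{for all } m\ge1 .
\end{equation}

Given $p\in\R^2$ with $b\neq 0$, we define points $p_j\in W\setminus\{0\}$ and
matrices $M_j$ of determinant $\pm1$. Write $p=M_0p_0$ with $M_0\in\Delta$. If
$p_j\notin V$, stop. If $p_j\in V$, write
\[
P(p_j)=A_{\epsilon,n}\,p_{j+1}\quad\text{with }n\ge1,\qquad\text{and put}\quad
M_{j+1}:=M_jB_{\epsilon,n}.
\]
By the definition of $\cR$,
\begin{equation}\label{eq:rec}
H_{j+i}(p)=M_j\,h_i(p_j)\qquad(i\ge0)
\end{equation}
whenever $p_j$ is defined.

\begin{lem}\label{lem:conv}
Whenever $p_j$ is defined,
\[ |p_j|\le C\vartheta^j|p|,\qquad \|M_j\|\le C|p|/|p_j| . \]
For all $p\in\R^2$ and $m\ge0$,
\[ |H_{m+1}(p)-H_m(p)|\le C\vartheta^{2m}|p|^3 . \]
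\end{lem}

\begin{proof}
Let $p_j=(a_j,b_j)$ have trace coordinates $(x_j,y_j,z_j)$. If $p_{j+1}$ is
defined, then $P(p_j)$ and $\II_1(p_{j+1})$ have the same second coordinate,
and the first coordinate of $P(p_j)$ is at least $\lambda b_{j+1}-a_{j+1}$.
Comparing the values of $x$ at these two points gives
\[
y_j\ \ge\ y_{j+1}z_{j+1}-x_{j+1}\ \ge\ \tfrac12y_{j+1}z_{j+1}\ \ge\
\tfrac12N(b_{j+1})\,y_{j+1}.
\]
So $b_j$ decreases, and $y_{j+1}\le 2y_j/N(b_0)$. Since $|p_j|\asymp y_j$ and
$y_0\le C|p|$, the first estimate follows.

If $p_m$ is not defined, then $H_{m+1}(p)=H_m(p)$ by \eqref{eq:stop} and
\eqref{eq:rec}. The same holds on the line $b=0$. If $p_m$ is defined, then
Lemma~\ref{lem:cone} and $|h_0(p_m)|\asymp|p_m|$ give
\begin{equation}\label{eq:Mm}
\|M_m\|\,|p_m|\le C\,|M_mh_0(p_m)|=C\,|H_m(p)| .
\end{equation}
Since $h_1(p_m)-h_0(p_m)=O(|p_m|^3)$, we obtain in all cases
\[ |H_{m+1}(p)-H_m(p)|\le C\vartheta^{2m}|p|^2\,|H_m(p)| . \]
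The product $\prod_m(1+C\vartheta^{2m}|p|^2)$ converges, so $|H_m(p)|\le C|p|$
uniformly in $m$. Substituting this bound into the last two displays completes
the proof.
\end{proof}

Thus $H_m$ converges to a continuous map $H\colon\R^2\to\R^2$, with
\begin{equation}\label{eq:H}
|H(p)-H_m(p)|\le C\vartheta^{2m},\qquad H(p)=p+O(|p|^3).
\end{equation}
It commutes with $\Delta$, fixes the line $b=0$ pointwise, and maps $D$ onto
$D_0$. Passing to the limit in the definition of $\cR$ gives $HP=P_0H$ on
$W'$. As $P$ and $P_0$ are involutions, this relation also holds on $P(W')$,
and so on the first quadrant. Conjugation by $P$ or by $P_0$ interchanges the
two coordinate reflections, so the relation holds on all of $\R^2$. This
proves \eqref{eq:conj}.

\subsection{Growth of derivatives}

The derivative of $H_m$ is a product of at most $m+1$ bounded matrices. It
grows only linearly, because these matrices are exponentially close to a
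single unipotent subgroup.

\begin{lem}\label{lem:deriv}
For $m\ge1$ and almost every $p$, both $dH_m(p)$ and its inverse have norm at
most $Cm$.
\end{lem}

\begin{proof}
Let $r$ be the largest index, at most $m$, for which $p_r$ is defined. By
\eqref{eq:stop} and \eqref{eq:rec}, $H_m(p)=M_r\,g(p_r)$, where $g$ is $h_0$
or $h_1$. Each $p_j$ lies in the orbit $\Gamma^+p$. After discarding a null
set, we may therefore assume that no $p_j$ lies on
$\partial W\cup\partial V$, and that $h_0$ and $h_1$ are differentiable and
satisfy their estimates at each $p_j$. Then $r,g,M_0,\dots,M_r$ are constant
near $p$.

We have $M_0p_0=p$ and $M_{j+1}p_{j+1}=M_j\,P_0P(p_j)$. By the chain rule,
\[
dH_m(p)=F_r\cdots F_1F_0,\qquad F_j=\Id+M_jE_jM_j^{-1},
\]
where $\Id+E_j$ is the derivative at $p_j$ of $P_0P$ if $j<r$, and of $g$ if
$j=r$. Thus $\|E_j\|\le C|p_j|^2$ and
\[ |\det F_j|\ge\max(C^{-1},\,1-C\vartheta^{2j}). \]
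It follows that $|\det dH_m(p)|\ge C^{-1}$, and it suffices to bound
$\|dH_m(p)\|$.

Let $e_1$ be the unit vector in the direction of $M_r(0,1)$, and complete it
to an orthonormal basis $e_1,e_2$. For $0\le j\le r$ the vectors
$M_j^{-1}e_1$ lie in $W$. Their second coordinates are nonincreasing in $j$,
and that of $M_0^{-1}e_1$ is at most $1$. Since $\det M_j=\pm1$,
\[ |M_j^{\mathsf T}e_2|=|M_j^{-1}e_1|\le C . \]
The $(i,l)$ entry of $M_jE_jM_j^{-1}$ in this basis has absolute value at most
$\|E_j\|\,|M_j^{\mathsf T}e_i|\,|M_j^{-1}e_l|$. By Lemma~\ref{lem:conv}, the
$(1,2)$ entry is bounded by $C|p_j|^2\|M_j\|^2\le C$, and the other three by
$C|p_j|^2\|M_j\|\le C\vartheta^j$.

Hence $F_j=U_j+R_j$, where $U_j$ is upper unitriangular, $\|U_j\|\le C$ and
$\|R_j\|\le C\vartheta^j$. Put $\Pi_j:=U_j\cdots U_0$ and $\Pi_{-1}:=\Id$.
Then $\|\Pi_j^{\pm1}\|\le C(j+2)$, and
\[
F_j=\Pi_j\,\big(\Id+\Pi_j^{-1}R_j\Pi_{j-1}\big)\,\Pi_{j-1}^{-1}.
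\]
The product telescopes, so
\[
\|dH_m(p)\|\le\|\Pi_r\|\prod_{j\ge0}\big(1+C(j+2)^2\vartheta^j\big)\le Cm .
\qedhere
\]
\end{proof}

\begin{prop}
The map $H$ is a homeomorphism of $\R^2$. On compact sets, $H$ and $H^{-1}$
have modulus of continuity $O(t\log(1/t))$.
\end{prop}

\begin{proof}
Let $p,q$ lie in a fixed ball, and put $t:=|p-q|$. Since $H_m^{\pm1}$ are
locally Lipschitz, Lemma~\ref{lem:deriv} gives
\[ \frac{\min(1,t)}{Cm}\le|H_m(p)-H_m(q)|\le Cmt . \]
For the lower bound, let $U$ be the concentric open ball whose radius is
larger by $1$. Follow the segment from $H_m(p)$ to $H_m(q)$ until it ends or
leaves $H_m(U)$. The preimage of this piece has length at least $\min(1,t)$,
and $H_m^{-1}$ is locally $Cm$-Lipschitz on $H_m(U)$.

By \eqref{eq:H}, for every $m\ge1$,
\[
\frac{\min(1,t)}{Cm}-C\vartheta^{2m}\le|H(p)-H(q)|\le Cmt+C\vartheta^{2m}.
\]
Taking $m$ large shows that $H$ is injective. For small $t$, take $m$ to be
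the least integer with $\vartheta^m\le t$. This gives
\begin{equation}\label{eq:loglip}
\frac{t}{C\log(1/t)}\le|H(p)-H(q)|\le Ct\log(1/t).
\end{equation}

By invariance of domain, $H$ is a homeomorphism onto an open set. This set is
$G$-invariant, and it contains $D_0$, both axes and a neighborhood of $0$.
Suppose it is not $\R^2$. Then it omits some $(a,b)\in W$, and necessarily
$0<a<b$. It also omits $(b,a)$, so $(b,a)\notin D_0$ and $a<2b/\lambda$. Now
$(b,a)$ is $\Delta$-equivalent to a point of $W$ with second coordinate $a$.
Repeating this step produces omitted points tending to $0$, a contradiction.
So $H$ is onto, and \eqref{eq:loglip} gives both moduli of continuity.
\end{proof}

\section{Orbits and measures when $k\ge2$}

We now identify the image of $K_k$ under $H$ and transfer the theory of
horocycle flows to $S_k$. This proves Theorems~B and~C for $k\ge2$, and
completes the proof of Theorem~A.

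\subsection{The limit set}

\begin{prop}\label{prop:limit}
For $k>2$, we have $H(K_k\cap S_k^+)=\hL$.
\end{prop}

\begin{proof}
By \eqref{eq:Q}, a point of $S_k^+$ has $z<\lambda$ exactly when
$Q_z(x,y)<0$. On $D\setminus\{0\}=\{0<y\le x\le yz/2\}$ we have
$Q_z(x,y)\le y^2-x^2\le0$. Both equalities cannot hold, because $z>2$. So
$D\setminus\{0\}\subset\Omega_k$.

Conversely, suppose $Q_z(x,y)<0$. We may assume $x,y>0$. The
$\langle\II_1,P\rangle$-orbit of the point is a discrete subset of a branch of
a hyperbola in the positive quadrant. Choose a point of it which minimizes
$x+y$ and has $y\le x$. Then $x\le yz-x$, so this point lies in $D$. Therefore
\[
\Omega_k\cap S_k^+=\Gamma^+\cdot(D\setminus\{0\}),\qquad
H(\Omega_k\cap S_k^+)=G\cdot(D_0\setminus\{0\}).
\]

Use the coordinate $w=a/b$ on $\RPo$. On the upper half-plane, $G$ acts as the
group generated by the reflections in the sides of the polygon
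$\{0\le\operatorname{Re}w\le\lambda/2,\ |w|\ge1\}$. The complement of
$\Lambda$ is the union of the translates of the free side $[1,\lambda/2]$.
This interval is the set of directions of $D_0$, and the proposition follows.
\end{proof}

The same polygon shows that the parabolic fixed points of $G_1$ form the orbit
of $\infty$ if $\lambda>2$, and the orbits of $\infty$ and $1$ if $\lambda=2$.
The orbit of $\infty$ contains $0$.

\subsection{Linear actions of Fuchsian groups}

The quotient $(\R^2\setminus\{0\})/\{\pm1\}$ is the space of horocycles in the
hyperbolic plane. The classification of orbit closures and invariant measures
of horocycle flows therefore takes the following form; see \cite{MS} for the
translation.

\begin{thm}[Hedlund \cite{He}, Dal'Bo \cite{Dal}; Dani \cite{Dani},
Burger \cite{Bu}, Roblin \cite{Rob}]\label{thm:horo}
Consider a finitely generated nonelementary discrete subgroup of $\SL(2,\R)$
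containing $-\Id$, with limit set $\Lambda$ and critical exponent $\delta$.
Let $\hL_c$ be the set of nonzero vectors whose direction lies in $\Lambda$
and is not a parabolic fixed point.
\begin{enumerate}
\item Every orbit in $\hL_c$ has closure $\hL$. Every other orbit in $\R^2$ is
discrete.
\item Up to scale, there is exactly one nonzero invariant Radon measure on
$\R^2\setminus\{0\}$ concentrated on $\hL_c$. It is the Burger--Roblin measure
$r^{2\delta-1}\,dr\,d\nu$, where $r=|v|$ and $\nu$ is the Patterson--Sullivan
measure lifted to the unit circle.
\end{enumerate}
\end{thm}

Apply this to $G_1$. Since $\delta>0$, the Burger--Roblin measure is finite
near $0$. A reflection in $G$ normalizes $G_1$, so it multiplies this measure
by a positive constant, which must be $1$. Both conclusions therefore hold for
$G$ acting on $\R^2$.

\begin{proof}[Proof of Theorems B and C for $k\ge2$]
Let $k>2$. By Proposition~\ref{prop:limit} and Theorem~\ref{thm:horo},
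$O_k\cap S_k^+=H^{-1}(\hL_c)$. The map $H$ preserves the axis $a=0$, which is
the curve $x=0$. This gives every assertion except the one about area.

The set $K_k\setminus O_k$ is a countable union of analytic curves. By
uniqueness, the restriction of area to $K_k$ therefore equals $s\,m_k$ for
some $s\ge0$. By \eqref{eq:H}, a small disc of radius $r$ about the origin has
$m_k$-measure $\asymp r^{2\delta}$, whereas its area is $O(r^2)$. A finitely
generated Fuchsian group with $\Lambda\neq\RPo$ has $\delta<1$ \cite{Be}.
Hence $s=0$.

Let $k=2$. The coordinates of \S\ref{sec:coords} become $x=2\sinh a$,
$y=2\sinh b$, $z=2\cosh(a-b)$. Then $P=P_0$ and the action is already linear,
as noted in \cite{GMST}. Now $\Lambda=\RPo$, and the parabolic directions are
the translates of the lines $a=0$ and $a=b$. These are the curves $x=0$ and
$z=2$. Theorem~\ref{thm:horo} applies, and $m_2$ is the area because the area
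is concentrated on $O_2$.
\end{proof}

\subsection{Optimality of the modulus of continuity}

The obstruction to a better modulus is that the multiplier of $\tau$ varies
with $z$.

\begin{proof}[Conclusion of proof of Theorem A]
Let $H'$ be a homeomorphism satisfying \eqref{eq:conj}. Then $H'H^{-1}$
commutes with $G$. It therefore fixes $0$ and preserves the contracting
eigenline of $\Lin(\tau)$. Choose $v\ne0$ on this line, and write
$H'H^{-1}(v)=\sigma v$ with $\sigma\neq0$. The orbit $Gv$ is dense in $\hL$,
so $H'=\sigma H$ on $K_k\cap S_k^+$. It thus suffices to examine $H$ on this
set.

For $t>2$, define $\mu_t>1$ by $\mu_t+\mu_t^{-1}=t$, and put
$v_t:=(1,\mu_t)/(\mu_t-\mu_t^{-1})$. The $n$th power of the map
$(x,y)\mapsto(y,ty-x)$ sends $(0,1)$ to $\mu_t^nv_t+O(\mu_t^{-n})$, uniformly
for $t$ near $\lambda$.

For small $y>0$, let $q(y):=(0,y,z)\in K_k$, where $z=\sqrt{\lambda^2+y^2}$.
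There is a constant $\rho>0$ such that
\[
\mu_z=\mu_\lambda\exp\big(\rho y^2+O(y^4)\big),\qquad v_z=v_\lambda+O(y^2).
\]
Also $2H(q(y))=(0,\,y+O(y^3))$, by \eqref{eq:H}. Fix $s\in\{0,\rho\}$ and put
\[
\varepsilon_n:=\mu_\lambda^{-2n},\qquad
q_n:=\tau^n\,q\big(\mu_\lambda^{-n}(1-sn\varepsilon_n)\big)\in K_k .
\]
Writing $q_n$ in the coordinates $(x,y)$ and using \eqref{eq:conj}, we find
\begin{align*}
q_n&=\big(1+(\rho-s)\,n\varepsilon_n\big)\,v_\lambda+O(\varepsilon_n),\\
2H(q_n)&=\big(1-s\,n\varepsilon_n\big)\,v_\lambda+O(\varepsilon_n).
\end{align*}
Let $q_\infty:=\lim q_n$. For $s=\rho$ we get $|q_n-q_\infty|=O(\varepsilon_n)$
and $|H(q_n)-H(q_\infty)|\asymp\varepsilon_n\log(1/\varepsilon_n)$. For $s=0$
the two estimates are interchanged. So neither $H$ nor $H^{-1}$ has modulus of
continuity $o(t\log(1/t))$ near these points.
\end{proof}

\section{Orbits and measures when $k<2$}

In the rest of the paper $c=2-k>0$. We show here that a nondihedral orbit is
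dense in $K_k$ if $z$ takes a nontorsion value in $(-2,2)$ on it, and is
discrete otherwise. We then classify the invariant measures.

\subsection{Reduction}

Define four subsets of $S_k$:
\begin{align*}
\cN&:=\{x\ge y>0,\ z\ge2\}, & \cE&:=\{|z|<2\},\\
\Fr&:=\{z\le-2,\ z'\le-2\}, & \cL&:=\{x=0,\ |z|\ge2\}.
\end{align*}
The set $\Gamma_0\cN$ consists of the points with $xy\ne0$, $|z|\ge2$,
$|z'|\ge2$ and $zz'<0$. Call all other points \emph{terminal}. They form the
disjoint union $\Gamma_0\cE\sqcup\Gamma_0\Fr\sqcup\Gamma_0\cL$.

If $p$ is not terminal, then $\Gamma_0p$ meets $\cN$ in exactly one point. Let
$\red(p)$ be the image of that point under $\II_1$. For nondihedral $p$, let
$\ell(p)$ be the least nonzero number among $|x|,|y|$. Note that
$\ell(\red(p))\le\ell(p)$.

\begin{lem}\label{lem:reduce}
Starting from any $p\in S_k$, the iteration of $\red$ reaches a terminal point
$\bar p$. For each terminal $q$, the set $\{p\mid\bar p=q\}$ is discrete.
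\end{lem}

\begin{proof}
Let $(x,y,z)\in\cN$ and $x^*:=yz-x$. By \eqref{eq:Q}, $xx^*\le y^2-c$. Hence
$x^*<x$ and $(x-x^*)^2=y^2z^2-4xx^*\ge4c$. Therefore
\[ x^2-(x^*)^2=yz\,(x-x^*)\ge4\sqrt c\,y . \]
So passing from $p$ to $\red(p)$ lowers $x^2+y^2$ by at least
$4\sqrt c\,\ell(p)$.

Also $(x-y)^2\ge Q_z(x,y)\ge c$ on $\cN$. Thus $\max(|x|,|y|)>\sqrt c$ at every
nonterminal point. If $\ell(p)\le\sqrt c$ and $\red(p)$ is nonterminal, it
follows that $\ell(\red(p))=\ell(p)$. Along an infinite sequence of iterates,
$\ell$ would then have a positive lower bound, which is impossible.

If $\bar p=q\neq p$, the number of steps from $p=(x,y,z)$ to $q$ is at most
$(x^2+y^2)/(4\sqrt c\,\ell(q))$. Since $\red$ is at most $16$-to-one, the last
assertion follows.
\end{proof}

\begin{lem}\label{lem:saturate}
Let $\cA$ be a $\Gamma_0$-invariant set of terminal points such that
$\II_1(\cA\cap\cE)\subset\cA$. Then $\Gamma\cA=\{p\mid\bar p\in\cA\}$. In
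particular $\Gamma\cA$ is discrete if $\cA$ is finite.
\end{lem}

\begin{proof}
The set $\{p\mid\bar p\in\cA\}$ lies between $\cA$ and $\Gamma\cA$ and is
$\Gamma_0$-invariant. We must show that it is $\II_1$-invariant. Let $p$
belong to it. If $p\in\cE$, then $p\in\cA$ and the hypothesis applies.

Otherwise a sign-change lets us assume $z\ge2$ and $y\ge0$. If $y=0$, then
$\II_1p$ is a sign-change of $p$. If $y>0$, then $\max(x,yz-x)\ge y$. So one of
$p$ and $\II_1p$ lies in $\cN$, and $\red$ maps it to the other.
\end{proof}

Taking $\cA=\Gamma_0q$ with $q\in\Fr\cup\cL$ shows that the orbit of $q$ is
discrete and has no terminal points outside $\Gamma_0q$. Hence
\begin{equation}\label{eq:partition}
S_k=\Gamma\cE\sqcup\Gamma\Fr\sqcup\Gamma\cL .
\end{equation}

\subsection{Ellipses}

Let $J:=\{t\in\R\mid 4-c<t^2<4\}$. This is either a symmetric interval or a
pair of intervals exchanged by $t\mapsto-t$. By \eqref{eq:Q}, the set $\cE^*$
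of nondihedral points of $\cE$ is the union of the ellipses
$\cE_t:=S_k\cap\{z=t\}$ for $t\in J$. Parametrize it by
\[ z=2\cos\theta,\qquad x=R\sin\phi,\qquad y=R\sin(\phi+\theta), \]
where $0<\theta<\pi$, $R>0$ and $R^2\sin^2\theta=z^2-4+c$. Then $\tau$ adds
$\theta$ to $\phi$, and the sign-change $(-x,-y,z)$ adds $\pi$. Moreover
\begin{equation}\label{eq:zprime}
z'=-z\Big(1+\frac{R^2}4\Big)+\frac{R^2}2\cos(2\phi+\theta).
\end{equation}
The area equals $|dz\,dx|/|2y-xz|=d\theta\,d\phi$. In particular it is a Radon
measure even on the singular surface $S_{-2}$.

Solving \eqref{eq:pm} for $x+y$ and $x-y$ gives the following fact.
\begin{itemize}
\item[$(*)$] Let $t\in J$. Near a point of $\cE_t$ with $x=0$, the functions
$(z,z')$ are analytic local coordinates on $S_k$, and their value at that
point is $(t,-t)$.
\end{itemize}

\begin{lem}\label{lem:closure}
The closure of $\Gamma\cE^*$ is $K_k$, and $K_k\setminus\Gamma\cE^*$ has zero
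area.
\end{lem}

\begin{proof}
The open set $\Omega_k$ lies in $\Gamma\Fr$, so it misses $\Gamma\cE^*$. By
\eqref{eq:partition}, each point of $K_k\setminus\Gamma\cE^*$ is
$\Gamma$-equivalent to a dihedral point, a point with $z=-2$, or a point of
$\cL$. This gives the assertion about area. Points of the first two kinds are
limits of points on the ellipses $\cE_t$, by \eqref{eq:Q}.

On $\cL$ we have $\ell\ge\sqrt c$. On $\Fr$ we have $xy\ge4$ and $x^2+y^2<c$,
so $\ell\ge4/\sqrt c$. Near a point of $\cL$, the functions $(x,y)$ are local
coordinates. A nearby point $p$ with $x$ small and nonzero has
$\ell(\bar p)\le|x|$. Hence $\bar p\in\Gamma_0\cE^*$, and $p\in\Gamma\cE^*$.
\end{proof}

\subsection{Orbit closures}

Let $\cE'$ be the union of the ellipses $\cE_t$ for which $t$ is not torsion.
Call a point \emph{doubly elliptic} if $|z|<2$ and $|z'|<2$.

\begin{prop}\label{prop:dichotomy}
An orbit which meets $\cE'$ has closure $K_k$. Any other orbit is discrete,
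and $z$ takes only finitely many values in $(-2,2)$ on it. Thus
$O_k=\Gamma\cE'$.
\end{prop}

\begin{proof}
Consider an orbit which meets $\cE'$. Let $J_0$ be the set of $t\in J$ for
which its closure contains $\cE_t$. This set is symmetric and closed in $J$.
If the closure meets $\cE_t$ and $t$ is not torsion, then $t\in J_0$, because
$\tau$ is an irrational rotation of $\cE_t$. In particular $J_0$ is nonempty.

Let $t\in J_0$. By $(*)$, the curve $\II_3(\cE_t)$ meets $\cE_s$ for every $s$
near $-t$. So $J_0$ contains a dense subset of a neighborhood of $-t$, and
hence that neighborhood. By symmetry $J_0$ is open, so $J_0=J$. Now apply
Lemma~\ref{lem:closure}.

Next consider an orbit which misses $\cE'$. By \eqref{eq:partition} and the
remark preceding it, we may assume that it contains a point $q\in\cE^*$. All
coordinates of points of the orbit lie in the field generated by the
coordinates of $q$. The algebraic elements of a finitely generated field of
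characteristic zero form a number field, which contains only finitely many
torsion numbers. So $z$ takes finitely many values in $(-2,2)$ on the orbit.
By \eqref{eq:pm}, the set $\mathcal B$ of doubly elliptic points of the orbit
is finite.

The set $\cA_1:=\Gamma_1(\mathcal B\cup\{q\})\subset\cE$ is then finite, and
$\cA:=\cA_1\cup\II_3\cA_1$ is $\Gamma_0$-invariant. A point of
$\II_3\cA_1\cap\cE$ is doubly elliptic, so it lies in $\mathcal B$. Hence
$\cA\cap\cE=\cA_1$, and Lemma~\ref{lem:saturate} shows that the orbit is
discrete.
\end{proof}

\subsection{Invariant measures}

The following argument adapts the one given for compact components in
\cite[\S3.2]{CDM}.

\begin{proof}[Conclusion of proof of Theorem B]
By Lemma~\ref{lem:closure}, $O_k=\Gamma\cE'$ has full area in $K_k$. It
remains to show that an invariant Radon measure $m$ concentrated on $O_k$ is a
multiple of area there. It suffices to prove this on $\cE'$.

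Irrational rotations are uniquely ergodic. Disintegration along $z$ therefore
shows that the restriction of $m$ to $\cE'$ has the form $d\nu(z)\,d\phi$.
Let $Z\subset J$ be a Lebesgue-null Borel set of nontorsion numbers, and put
\[ \mathcal X:=\{p\in\cE'\cap\II_3\cE'\mid z\in Z\}. \]
By \eqref{eq:zprime}, $z'$ is a nonconstant analytic function on each ellipse.
So $\II_3\mathcal X\subset\cE'\cap\{z'\in Z\}$ meets each ellipse in a set of
length zero, and $m(\mathcal X)=m(\II_3\mathcal X)=0$. On the other hand, $(*)$
shows that $\mathcal X$ meets $\cE_t$ in a set of positive length for every
$t\in Z$. Hence $\nu(Z)=0$.

Thus $m$ has a density $g(z)$ with respect to area on $\cE'$. Invariance under
sign-changes makes $g$ even. Invariance under $\II_3$ gives $g(z)=g(z')$ almost
everywhere on $\cE'\cap\II_3\cE'$. By $(*)$ and Fubini's theorem, $g$ is almost
everywhere constant near each point of $J$. Being even, it is almost everywhere
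constant on $J$.
\end{proof}

\section{Discrete orbits when $k<2$}\label{sec:discrete}

By Proposition~\ref{prop:dichotomy}, all values of $z$ in $(-2,2)$ on a
nondihedral discrete orbit are torsion. We now restrict the angles which can
occur. We use the following remark repeatedly. If an orbit contains the point
$(\theta,\phi_0)$ of $\cE^*$, and $\theta=\pi j/n$ in lowest terms, then it
contains every point $(\theta,\phi)$ with $\phi\in\phi_0+\frac\pi n\Z$.

\subsection{Torsion points on a curve}

\begin{thm}[Beukers--Smyth \cite{BS}]\label{thm:BS}
Let $f\in\C[w^{\pm1},\zeta^{\pm1}]$ have a Newton polygon of area $v>0$.
Suppose that $f$ vanishes at more than $22v$ pairs of roots of unity. Then it
vanishes at infinitely many, and the curve $f=0$ contains a translate of a
one-dimensional subtorus of $(\C^*)^2$.
\end{thm}

\noindent
The last clause is the theorem of Ihara, Serre and Tate; see \cite{La}.

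\begin{prop}\label{prop:bound}
If a discrete orbit meets $\cE_t$, where $t\in J$, then $t\in T_k$.
\end{prop}

\begin{proof}
After a sign-change, $t=2\cos\theta$ with $\theta=\pi j/n\le\pi/2$ in lowest
terms. Let $(\theta,\phi_0)$ be a point of the orbit. Put $M:=\max(1,c)$, and
suppose that $j\ge23M$. Then $t>0$.

For $\phi=-s$ with $0\le s\le\theta/M$,
\[
0\le z'+t=R^2\sin s\,\sin(\theta-s)\le\frac{c\,s}{\sin\theta}
\le\frac{\theta}{\sin\theta}<2 .
\]
So $|z'|<2$ on this interval. The interval contains at least $23$ points of
$\phi_0+\frac\pi n\Z$, and they are distinct modulo $\pi$. At each of them
$\zeta:=e^{2i(\phi-\phi_0)}$ is a root of unity. Also $z'$ is torsion, so
$z'=w+w^{-1}$ for two roots of unity $w$. By \eqref{eq:zprime}, we obtain $46$
pairs of roots of unity on the curve
\[
w+w^{-1}+t\Big(1+\frac{R^2}4\Big)=\beta\zeta+\bar\beta\zeta^{-1},\qquad
\beta:=\frac{R^2}4\,e^{i(2\phi_0+\theta)}\neq0 .
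\]

The Newton polygon has area $2$. By Theorem~\ref{thm:BS}, the equation holds
identically on a curve $(w,\zeta)=(w_0\xi^d,\zeta_0\xi^e)$, where $\xi\in\C^*$
and $(d,e)\in\Z^2\setminus\{0\}$. Neither $d$ nor $e$ vanishes, since otherwise
exactly one side would be constant. Comparing constant terms gives $t=0$, a
contradiction.
\end{proof}

Together with Proposition~\ref{prop:dichotomy}, this proves the criterion of
Theorem~C for $k<2$. It also shows that
$O_k=\Gamma\cdot\{p\in\cE^*\mid z\notin T_k\}$, which is open.

\subsection{The levels $-2\le k<2$}

Put $t_n:=2\cos(\pi/n)$. For $n\ge3$ with $t_n^2>k+2$, put
\[
q_n:=\Big(0,\ \sqrt{t_n^2-k-2},\ t_n\Big),\qquad w_n:=t_n\,(t_n^2-k-1).
\]

\begin{prop}\label{prop:explicit}
Suppose $-2\le k<2$.
\begin{itemize}
\item Every discrete orbit which meets $\cE^*$ contains one of the points $q_n$.
\item The orbit of $q_n$ is discrete if $w_n\ge2$. It is dense in $S_k$ if
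$w_n<2$ and $w_n$ is not torsion.
\end{itemize}
\end{prop}

\begin{proof}
Here $c\le4$, so $0\notin J$. Let $t=2\cos\theta>0$ be the least value of $|z|$
on a discrete orbit meeting $\cE^*$, and write $\theta=\pi j/n$ in lowest
terms. Suppose a point of the orbit on $\cE_t$ has $xy<0$. Then $z'>-t$. By
\eqref{eq:pm}, $(2+t)(2+z')\le4$, so $z'<0$. This contradicts the minimality
of $t$. Hence the angles $\phi_0+\frac\pi n\Z$ avoid the open interval
$(-\theta,0)$. This forces $j=1$ and $\phi_0\in\frac\pi n\Z$, so the orbit
contains $q_n$.

Now write $q_n=(0,y_0,t_n)$ and $\theta=\pi/n$. Up to sign-changes, the points
of $\cA_1:=\Gamma_1q_n$ are those with $\phi=l\theta$, $0\le l<n$. At such a
point
\[ xy=y_0^2\,\frac{\cos\theta-\cos(2l+1)\theta}{2\sin^2\theta}. \]
This vanishes for $l=0$ and $l=n-1$. For the other $l$ it is at least its value
$t_ny_0^2$ at $l=1$. So each point of $\cA_1$ has $xy=0$ or $|z'|\ge w_n$, and
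the value $|z'|=w_n$ occurs.

When $xy=0$, the involution $\II_3$ acts as a sign-change. If $w_n\ge2$, then
Lemma~\ref{lem:saturate} therefore applies to the finite set
$\cA_1\cup\II_3\cA_1$. The last assertion follows from
Proposition~\ref{prop:dichotomy}.
\end{proof}

\begin{proof}[Conclusion of proof of Theorem C]
Let $k=-2$. By \eqref{eq:pm}, $\Fr$ is empty, so $K_{-2}=S_{-2}$. Up to
sign-changes, $\cL$ consists of the points $(0,t,t)$ with $t\ge2$. The only
dihedral point is $(0,t_2,t_2)$. For $n\ge3$ we have $q_n=(0,t_n,t_n)$ and
$w_n=t_n(1+t_n^2)\ge2$. The list follows from \eqref{eq:partition} and
Proposition~\ref{prop:explicit}.
\end{proof}

\subsection{Transcendental levels}

On these levels, the discrete orbits in $\Gamma\cE^*$ are described by finitely
many inequalities on at most two ellipses.

\begin{prop}
Suppose $k<2$ is transcendental. An orbit meeting $\cE^*$ is discrete if and
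only if it contains a point $q\in\cE^*$ such that:
\begin{itemize}
\item $z(q)$ is torsion, and $z'(q)$ is torsion or lies outside $(-2,2)$;
\item every doubly elliptic point of the finite set
$\cA_1:=\Gamma_1\big(\{q,\II_3q\}\cap\cE\big)$ lies in $\Gamma_0q$.
\end{itemize}
\end{prop}

\begin{proof}
The conditions imply $(\cA_1\cup\II_3\cA_1)\cap\cE=\cA_1$, so they are
sufficient by Lemma~\ref{lem:saturate}.

Conversely, let the orbit be discrete. The first condition then holds for each
of its points $q\in\cE^*$. If it has no doubly elliptic point, any such $q$
will do. Otherwise let $q=(\theta,\phi)$ be doubly elliptic. The roles of $q$
and $\II_3q$ are symmetric, so it suffices to show that a doubly elliptic point
$\tau^lq$ lies in $\Gamma_0q$.

Put $\zeta:=e^{i(2\phi+\theta)}$ and $\omega:=e^{2il\theta}$. The values of
$xy=-z-z'$ at $q$ and $\tau^lq$ are
\[
\frac{R^2}4\big(z-\zeta-\zeta^{-1}\big)\qquad\text{and}\qquad
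\frac{R^2}4\big(z-\omega\zeta-\omega^{-1}\zeta^{-1}\big).
\]
Both are algebraic, as are $z$ and $\omega$, while $R^2$ is transcendental. If
one value vanishes, then $\zeta$ is algebraic, and so the other vanishes too.
If neither vanishes, then $\zeta$ is transcendental and their ratio $s$ is
algebraic. Comparing coefficients of powers of $\zeta$ gives
$s=\omega=\omega^{-1}$ and $z=sz$.

In every case the pairs $(z,z')$ at the two points agree up to a common sign.
By \eqref{eq:pm}, the two points have the same pair $\{|x|,|y|\}$, and so lie
in the same $\Gamma_0$-orbit.
\end{proof}

\end{document}
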